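\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\A{\mathbb{A}}
\def\Gm{\mathbb{G}_{\mathrm m}}
\def\T{\mathcal{T}}
\def\tr{\operatorname{tr}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\SL{\operatorname{SL}}
\def\PSL{\operatorname{PSL}}
\def\PGL{\operatorname{PGL}}

\title{Totally split Jacobians of genus $3$ and application to curves with prescribed defect in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q=2^n$ with $n$ odd. We prove that every isogeny class of products of three ordinary elliptic curves over $\F_q$ contains the Jacobian of a plane quartic, apart from a number of classes that is bounded independently of $q$. For large $n$ there is no exception if $n$ has no small prime factor, or if one of the three traces is divisible by $3$, or if the generalized Riemann hypothesis holds. As a consequence, let $m'$ be the largest odd integer below $2\sqrt q$. For all large odd $n$, every even integer $N$ with $|N-q-1|\le 3m'-4$ is the number of points of a genus $3$ curve over $\F_q$. If $n$ has no small prime factor, the range becomes $|N-q-1|\le 3m'$, which is best possible.
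\end{abstract}

A genus $3$ curve $C$ over $\F_q$ has $q+1+3m-a$ rational points, where $m=\lfloor 2\sqrt q\rfloor$ and $a\ge0$ is the \emph{defect} of $C$. The main difficulty in deciding which defects occur, and in computing the maximal number of points $N_q(3)$, is Serre's obstruction. An indecomposable principally polarized abelian threefold is a Jacobian only up to a quadratic twist, and twisting changes the sign of the trace \cite{lauterg3,survey}.

In characteristic $2$, Nart and Ritzenthaler \cite{nr} computed this obstruction for the curves obtained by gluing three elliptic curves. It disappears for supersingular curves when $q>64$ \cite{nrss}. For ordinary curves it is the absolute trace of a rational function of the three $j$-invariants, which they evaluated when the three curves coincide. Their main theorem follows: for $q>2$ nonsquare there is a curve of defect $0$ if $m\equiv1,5,7\pmod 8$, and one of defect $3$ if $m\equiv0,2,6\pmod8$. Mestre \cite{mestre} obtained results of the same kind in characteristics $3$ and $7$. In these existence theorems the Jacobian is isogenous to the cube of an elliptic curve.

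Here we treat three unrelated ordinary elliptic curves over $\F_q$, with $q=2^n$ nonsquare. We do not evaluate the obstruction. We show that it cannot stay constant when the three curves move in their isogeny classes. More precisely, there is a set $\T_n$ of traces, of bounded size, such that $E_1\times E_2\times E_3$ is isogenous to a Jacobian as soon as one of the three traces lies outside $\T_n$. For large $n$ this set contains no multiple of $3$, and it is empty if $n$ has no small prime factor or if GRH holds (Theorem \ref{main}). Thus, for all large odd $n$ and with no condition on $m$, every defect $a\equiv m+1\pmod 2$ with $7\le a\le 6m-7$ occurs. When $\T_n$ is empty we obtain the complete list of the even values of $\#C(\F_q)$, whose largest member has defect $0$ or $3$ (Corollary \ref{spectrum}). Our bounds on $n$ are not effective, and we are not able to prove unconditionally that $\T_n$ is empty for all large odd $n$.

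In section 1 we recall the criterion of \cite{nr} and check that ordinary isogeny classes are large. In section 2 we decompose the obstruction under the Galois group of $\F_q/\F_2$. If it is constant, then a sum of boundedly many conjugates of $j+\lambda/j$, weighted by roots of unity, takes very few values on an isogeny class (Proposition \ref{structure}). In section 3 we exclude this by means of isogenies of odd degree, and section 4 contains the applications. The idea of changing the obstruction by conjugating one elliptic factor appears in \cite{mestre}. The use of Hecke correspondences at split primes is modelled on Edixhoven's approach to the Andr\'e--Oort conjecture \cite{edix,er}, and Lemma \ref{sieve} adapts Linnik's argument on least nonresidues \cite[Sec.7.4]{ik}.\bigskip

\noindent{\bf Notations.} Throughout, $n\ge3$ is odd, $q=2^n$, $k=\F_q$, and $\Omega$ is an algebraic closure of $\F_2$ containing $k$. We write $\tr\colon k\to\F_2$ for the trace, and $m'$ for the largest odd integer not exceeding $m$. An \emph{ordinary trace} is an odd integer $t$ with $|t|\le m$, and we put $D_t=t^2-4q$. An odd prime $\ell$ \emph{splits for} $t$ if $D_t$ is a nonzero square modulo $\ell$.

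Several statements concern data given for an infinite sequence of values of $n$. The symbols $o$, $O$, $\gg$ then refer to this sequence, and ``fixed'' means independent of $n$.

\section{Serre's obstruction on a triple of isogeny classes}

For an ordinary elliptic curve $E$ in characteristic $2$ we put $s(E)=1/j_E$. For an ordinary trace $t$, let $S_t\subset k^*$ be the set of the $s(E)$, where $E/k$ has trace $t$ and $\End(E)$ is generated by the Frobenius endomorphism. We use the following standard facts \cite[Ch.4]{wat}.
\begin{itemize}
\item The set $S_t=S_{-t}$ is stable under $x\mapsto x^2$, and its cardinality is the class number of the order of discriminant $D_t$.
\item Suppose that $\ell$ splits for $t$, and let $\mathfrak l$ be a prime of this order above $\ell$. For $E$ as above, $E[\mathfrak l^i]$ is cyclic of order $\ell^i$, and $s(E/E[\mathfrak l^i])\in S_t$.
\end{itemize}

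Consider the symmetric function
$$F(x,y,z)=\frac{yz}{x}+\frac{zx}{y}+\frac{xy}{z}.$$
Its value at $(1/j_1,1/j_2,1/j_3)$ is the quantity called $T_a$ in \cite{nr}. We need the following part of \cite[Thm.3.3]{nr}.

\begin{theorem}[Nart--Ritzenthaler]\label{NR}
Let $E_1,E_2,E_3$ be ordinary elliptic curves over $k$, and suppose that exactly $e$ of them have trace congruent to $3$ modulo $4$. If
$$\tr F(s(E_1),s(E_2),s(E_3))\equiv e\pmod 2,$$
then $E_1\times E_2\times E_3$ is $k$-isogenous to the Jacobian of a smooth plane quartic over $k$.
\end{theorem}

\begin{definition}
A triple $(t_1,t_2,t_3)$ of ordinary traces is \emph{degenerate} if $\tr F$ is constant on $S_{t_1}\times S_{t_2}\times S_{t_3}$. We denote by $\T_n$ the set of ordinary traces that belong to some degenerate triple.
\end{definition}

Note that $\T_n=-\T_n$. The integer $e$ depends only on the traces, and elliptic curves with the same trace are $k$-isogenous. This gives the next statement.

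\begin{corollary}\label{reduction}
Let $E_1,E_2,E_3$ be ordinary elliptic curves over $k$. If one of their traces is not in $\T_n$, then $E_1\times E_2\times E_3$ is $k$-isogenous to the Jacobian of a smooth plane quartic.
\end{corollary}

\begin{lemma}\label{size}
For $n$ large, every ordinary trace satisfies $|D_t|\ge q^{2/5}$ and $|S_t|\ge q^{1/6}$.
\end{lemma}

\begin{proof}
Put $u=(n+1)/2$, so that $|D_t|=(2^u\sqrt2-|t|)(2^u\sqrt2+|t|)$. By Ridout's theorem \cite{ridout}, for each $\epsilon>0$ and $u$ large, the distance from $2^u\sqrt2$ to the nearest integer is at least $2^{-\epsilon u}$. This gives the first bound. The second follows from Siegel's estimate $h(D)\gg_\epsilon|D|^{1/2-\epsilon}$ for class numbers of imaginary quadratic orders.
\end{proof}

\begin{lemma}\label{noisog}
Let $d$ divide $n$, put $Q=2^{n/d}$, and let $E$ be an elliptic curve with $s(E)\in S_t$. Suppose that two of the conjugates $E^{(Q^i)}$, $0\le i<d$, are related by an isogeny over $\Omega$ of degree at most $\Delta$. If $n$ is large, then $\Delta^d\ge\min(Q,\,q^{1/15}/4)$.
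\end{lemma}

\begin{proof}
Let $i\ne i'$ be the two indices and $g=\gcd(i-i',d)$. Since $d$ is odd, $g\le d/3$. Composing at most $d$ conjugates of the isogeny, we get an isogeny $E^{(Q^g)}\to E$ of degree at most $\Delta^d$. Its composition with the Frobenius map $E\to E^{(Q^g)}$ is an endomorphism $\alpha$ of degree at most $\Delta^dq^{1/3}$.

If $\Delta^d<Q$, the inseparable degree of $\alpha$ exceeds its separable degree. As $E$ is ordinary, $\alpha$ is then not an integer. Hence $\deg\alpha\ge|D_t|/4\ge q^{2/5}/4$.
\end{proof}

\section{Structure of the degenerate triples}

\subsection{Lagrange resolvents}

Let $G=\Z/n\Z$ and let $\zeta\in\Omega$ be a primitive $n$-th root of unity. For $x\in k$ and $r\in G$ we put
$$\hat x(r)=\sum_{i\in G}x^{2^i}\zeta^{-ir}.$$
For $x\ne0$, we write $\check x(r)$ for the resolvent $\hat y(r)$ of $y=1/x$. Since $n=1$ in $\Omega$, we have
\begin{equation}\label{rules}
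x^{2^i}=\sum_{r\in G}\hat x(r)\zeta^{ir},\qquad \widehat{x^2}(r)=\zeta^r\hat x(r),\qquad \hat x(r)^2=\zeta^{2r}\hat x(2r).
\end{equation}

\begin{lemma}\label{count}
If $R\subset G$ is stable under multiplication by $2$, the map $x\mapsto(\hat x(r))_{r\in R}$ takes at most $2^{|R|}$ values on $k$.
\end{lemma}

\begin{proof}
Put $w=\sum_{r\in R}\hat x(r)$. By (\ref{rules}), $w^{2^i}=\sum_{r\in R}\hat x(r)\zeta^{ir}$ for all $i$. Hence $w$ determines $(\hat x(r))_{r\in R}$. Moreover $\sum c_iw^{2^i}=0$, where $\sum c_iT^i=\prod_{r\in R}(T-\zeta^r)$.
\end{proof}

\begin{lemma}\label{key}
Let $S_1,S_2,S_3\subset k^*$ be stable under squaring, and suppose that $\tr F$ is constant on $S_1\times S_2\times S_3$. Then
\begin{equation}\label{relation}
\check x(a)\hat y(b)\hat z(c)+\hat x(a)\check y(b)\hat z(c)+\hat x(a)\hat y(b)\check z(c)=0
\end{equation}
for all $(x,y,z)\in S_1\times S_2\times S_3$ and all $a,b,c\in G$, not all zero, with $a+b+c=0$.
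\end{lemma}

\begin{proof}
Denote the left-hand side by $L(b,c)$, where $a=-b-c$. By (\ref{rules}),
$$\tr F(x,y^{2^u},z^{2^v})=\sum_{b,c\in G}L(b,c)\,\zeta^{ub+vc}.$$
This function of $(u,v)\in G^2$ is constant, and the characters of $G^2$ are linearly independent.
\end{proof}

\subsection{Two lemmas on sums}

The first lemma is an analogue of Steinhaus' theorem on sums of sets of positive measure.

\begin{lemma}\label{steinhaus}
Fix $e\ge1$ and $\delta>0$. For infinitely many $n$, let $B,C\subset G$ have at least $\delta n$ elements each and be stable under multiplication by $2^e$. Then, along a subsequence, there are a fixed divisor $d$ of $n$ and a fixed class $\rho$ modulo $d$ with the following property. For all but $o(n)$ of the elements $r\equiv\rho\pmod d$ of $G$, the equation $r+b+c=0$ has at least $\delta^2n/2$ solutions in $B\times C$.
\end{lemma}

\begin{proof}
Write the number of solutions as $nf_n(r)$, and expand
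$$f_n(r)=\sum_{\theta\in\Q/\Z}\gamma_n(\theta)\exp(2\pi i r\theta),$$
with $\gamma_n(\theta)=0$ unless $n\theta=0$. Each $\gamma_n(\theta)$ is a product of Fourier coefficients of the indicator functions of $B$ and $C$. Hence $\gamma_n(0)\ge\delta^2$, and $\|\gamma_n\|_1\le1$ by Cauchy--Schwarz and Parseval.

The function $\gamma_n$ is constant on the orbits of multiplication by $2^e$ in $\frac1n\Z/\Z$. An element of order greater than $2^{eM}$ has an orbit with more than $M$ elements. So $|\gamma_n(\theta)|\le1/M$ for every $\theta$ of order greater than $2^{eM}$. Pass to a subsequence on which $\gamma_n$ converges pointwise to some $\gamma$. The last bound shows that the convergence is uniform. As $\|\gamma_n-\gamma\|_1\le2$, we get $\|\gamma_n-\gamma\|_2\to0$.

Choose a finite subset of the support of $\gamma$ outside which $\sum|\gamma(\theta)|<\delta^2/3$, and let $d$ be the least common multiple of the orders of its elements. Then $d\mid n$ for $n$ large. The real function $r\mapsto\sum_{d\theta=0}\gamma(\theta)\exp(2\pi ir\theta)$ on $\Z/d\Z$ has mean $\gamma(0)$, so it is at least $\delta^2$ at some $\rho$. Therefore
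$$g_n(r):=\sum_{n\theta=0}\gamma(\theta)\exp(2\pi ir\theta)\ge 2\delta^2/3\qquad\mbox{for all } r\equiv\rho\pmod d.$$
Finally, $\sum_{r\in G}|f_n(r)-g_n(r)|^2\le n\|\gamma_n-\gamma\|_2^2=o(n)$.
\end{proof}

\begin{lemma}\label{slopes}
For infinitely many $n$, let $A_1,A_2,A_3\subset G$ and let $\lambda_i\colon A_i\to\Omega$ be maps. Suppose that $a+b+c=0$ has $\gg n^2$ solutions in $A_1\times A_2\times A_3$, and that all of them satisfy $\lambda_1(a)+\lambda_2(b)+\lambda_3(c)=0$. Then each $\lambda_i$ has a fibre with $\gg n$ elements.
\end{lemma}

\begin{proof}
The graphs $\Gamma_i\subset G\times\Omega$ of the $\lambda_i$ have at most $n$ elements, and $\Gamma_1\times\Gamma_2\times\Gamma_3$ contains $\gg n^2$ triples with sum zero. The Balog--Szemer\'edi--Gowers theorem and Pl\"unnecke's inequality \cite[Thm.2.29, Cor.6.28]{tv} then provide $\Gamma\subset\Gamma_i$ with $|\Gamma|\gg n$ and $|\Gamma+\Gamma+\Gamma|=O(n)$.

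For $(r,\mu),(r',\mu')\in\Gamma$ we have $(r,\mu)+2(r',\mu')=(r+2r',\mu)$. Since $n$ is odd, each second coordinate $\mu$ occurring in $\Gamma$ accounts for at least $|\Gamma|$ elements of $\Gamma+\Gamma+\Gamma$. So only $O(1)$ values of $\mu$ occur in $\Gamma$.
\end{proof}

\subsection{A function with few values}

Given a divisor $d$ of $n$, a root of unity $\omega\in\Omega$ and $\lambda\in\Omega$, we put $Q=2^{n/d}$ and
\begin{equation}\label{Lambda}
g(x)=\frac1x+\lambda x,\qquad \Lambda(x)=\sum_{i=0}^{d-1}\omega^i\,g\bigl(x^{Q^i}\bigr).
\end{equation}
Observe that $g$ takes each value at most twice.

\begin{proposition}\label{structure}
For infinitely many $n$, let $(t_1,t_2,t_3)$ be a degenerate triple. Then, along a subsequence, there are fixed $d,\omega,\lambda$, with $d\mid n$, such that $|\Lambda(S_{t_1})|=q^{o(1)}$.
\end{proposition}

\begin{proof}
Write $S_i=S_{t_i}$. Let $A_i$ be the set of nonzero $r\in G$ such that $\hat x(r)\ne0$ for some $x\in S_i$. It is stable under doubling. Lemmas \ref{count} and \ref{size} give $|A_i|\ge n/6-1$.

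We first show that, along a subsequence, there are fixed $d,\rho,\lambda$, with $d\mid n$, such that the set
$$R=\{r\in G\mid r\equiv\rho \ (\mathrm{mod}\ d),\ \ \check x(r)\ne\lambda\hat x(r)\mbox{ for some }x\in S_1\}$$
has $o(n)$ elements. Call \emph{additive} a triple in $A_1\times A_2\times A_3$ with sum zero. We may assume that the number of additive triples is either $o(n^2)$ or $\gg n^2$.

In the first case, let $d,\rho$ be given by Lemma \ref{steinhaus} for $A_2,A_3$. All but $o(n)$ of the $r\equiv\rho$ can be written $r=-b-c$, with $(b,c)\in A_2\times A_3$, in $\gg n$ ways. Only $o(n)$ of these $r$ can lie in $A_1\cup\{0\}$. For the others $\hat x(r)=0$ on $S_1$, and (\ref{relation}) gives $\check x(r)=0$ on $S_1$. So we can take $\lambda=0$.

In the second case, let $A_i^*\subset A_i$ be the set of $i$-th coordinates of additive triples. It is stable under doubling. When $\hat x(a)\hat y(b)\hat z(c)\ne0$, relation (\ref{relation}) reads
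$$\frac{\check x(a)}{\hat x(a)}+\frac{\check y(b)}{\hat y(b)}+\frac{\check z(c)}{\hat z(c)}=0.$$
Hence, for $r\in A_i^*$, the ratio $\lambda_i(r)=\check x(r)/\hat x(r)$ does not depend on the choice of $x\in S_i$ with $\hat x(r)\ne0$, and Lemma \ref{slopes} applies to the sets $A_i^*$. We get $\mu_2,\mu_3\in\Omega$ such that the sets $B_i=\lambda_i^{-1}(\mu_i)$ have $\gg n$ elements.

By (\ref{rules}), $\lambda_i(2r)=\lambda_i(r)^2$. Thus the fibres of $\lambda_i$ over the conjugates of $\mu_i$ have equal size, and the degree of $\mu_i$ over $\F_2$ is bounded. Along a subsequence, $\mu_2$ and $\mu_3$ are fixed elements of some $\F_{2^e}$, and $B_2,B_3$ are stable under multiplication by $2^e$. Let $d,\rho$ be given by Lemma \ref{steinhaus} for $B_2,B_3$, and put $\lambda=\mu_2+\mu_3$. By (\ref{relation}), $\check x(r)=\lambda\hat x(r)$ for all $x\in S_1$ and all $r\in-(B_2+B_3)$. So again $|R|=o(n)$.

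Now fix $f\ge1$ with $2^f\equiv1\pmod d$ and $\lambda^{2^f}=\lambda$. The set $R$ is stable under multiplication by $2^f$. Hence $R'=\bigcup_{0\le i<f}2^iR$ is stable under doubling, and $|R'|=o(n)$. Put $\omega=\zeta^{-\rho n/d}$. This is a $d$-th root of unity, which we may assume fixed. Summing the definition of the resolvents over the class of $\rho$ gives
$$\Lambda(x)=\sum_{r\equiv\rho\ (\mathrm{mod}\ d)}\bigl(\check x(r)+\lambda\hat x(r)\bigr).$$
For $x\in S_1$ only the terms with $r\in R$ contribute. By Lemma \ref{count}, applied to $x$ and to $1/x$, we obtain $|\Lambda(S_1)|\le4^{|R'|}=q^{o(1)}$.
\end{proof}

\section{Values of $\Lambda$ on an isogeny class}

In this section $d,\omega,\lambda$ are fixed, and we are given an ordinary trace $t$ for each of infinitely many odd multiples $n$ of $d$. We put
$$\Sigma=\{(x,x^Q,\dots,x^{Q^{d-1}})\mid x\in S_t\}\subset\Gm^d(k).$$
Let $s_0,\dots,s_{d-1}$ be the coordinates on $\Gm^d$, and let $E_i$ be the curve $y^2+xy=x^3+s_i$, for which $s(E_i)=s_i$. By Lemma \ref{noisog}, for $n$ large,
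\begin{equation}\label{far}
\mbox{no isogeny of degree $q^{o(1)}$ relates two of the $E_i$ at a point of $\Sigma$.}
\end{equation}

\subsection{Monodromy}

Let $L$ be an algebraically closed field of characteristic $2$, and let $s$ be transcendental over $L$. The curve $y^2+xy=x^3+s$ has geometric endomorphism ring $\Z$. So its quotients by distinct cyclic subgroups of the same odd order $M$ are not isomorphic. By Igusa's theorem \cite{igusa}, the absolute Galois group of $L(s)$, acting on the $M$-torsion, maps onto $\SL_2(\Z/M\Z)/\{\pm1\}$. The following consequence is well known.

\begin{lemma}\label{open}
Let $W\subset\Gm^d$ be an irreducible variety over $L$, with function field $K$, and let $I$ be a set of indices $i$ with $s_i$ nonconstant on $W$. Suppose that the $E_i$, $i\in I$, are pairwise nonisogenous over $\overline K$. Then, for every odd prime $\ell$, the absolute Galois group of $K$ has open image in $\prod_{i\in I}\SL(T_\ell E_i)$.
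\end{lemma}

\begin{proof}
The Lie algebra $\mathfrak g$ of the image maps onto each factor $\mathfrak{sl}_2$. A subalgebra of a product of simple Lie algebras that maps onto every pair of factors is the whole product \cite{ribet}. So we may assume $I=\{i,i'\}$.

If $\mathfrak g$ is not everything, it is the graph of an isomorphism, and $\Hom_{\mathfrak g}(V_\ell E_i,V_\ell E_{i'})$ is a line spanned by an isomorphism. Let $K_0$ be the function field of $W$ over a finitely generated field of definition. The absolute Galois group of $K_0$ normalizes $\mathfrak g$, so it acts on this line by a character $\chi$. Comparing determinants, we get $\chi^2=1$. Thus the two modules $V_\ell$ are isomorphic over an extension of $K_0$ of degree at most $2$. By Tate's isogeny conjecture, which is a theorem over finitely generated fields of characteristic $2$ \cite{zarhin}, the curves are isogenous. This is a contradiction.
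\end{proof}

\subsection{Traces with many split primes}

\begin{definition}
Let $\nu\ge1$. An ordinary trace $t$ is \emph{$\nu$-exceptional} if fewer than $q^{1/(2\nu)}$ primes $\ell\le q^{1/\nu}$ split for $t$.
\end{definition}

\begin{proposition}\label{many}
Suppose that, for each fixed $\nu$, the trace $t$ is not $\nu$-exceptional when $n$ is large. Then $|\Lambda(S_t)|=q^{o(1)}$ is impossible.
\end{proposition}

\begin{proof}
Assume $|\Lambda(S_t)|=q^{o(1)}$. By the degree of a closed subset of $\Gm^d$ over $\Omega$ we mean the sum of the degrees of its irreducible components. We show, by descending induction on $e\le d$, that $\Sigma$ lies in a closed subset of dimension at most $e$ and degree $q^{o(1)}$. For $e=0$ this contradicts Lemma \ref{size}.

For the induction step, let $W$ be an irreducible closed subset of positive dimension that meets $\Sigma$, of degree at most $\Delta=q^{o(1)}$. It suffices to enclose $\Sigma\cap W$ in a proper closed subset of $W$ of degree $q^{o(1)}$, uniformly in $W$. If $W$ is not defined over $k$, its intersection with a different conjugate does this, by B\'ezout's inequality. So assume that $W$ is defined over $k$. Put $K=\Omega(W)$, and let $I\ne\emptyset$ be the set of $i$ with $s_i$ nonconstant on $W$. For $J\subset I$, let $W_J$ be the closure of the projection of $W$ to the coordinates in $J$. It has degree at most $\Delta$.

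\smallskip
\noindent\emph{Step 1. The curves $E_i$, $i\in I$, are pairwise nonisogenous over $\overline K$.}

Otherwise, for some $J=\{i,i'\}$, there is an isogeny $E_i\to E_{i'}$ composed of a cyclic isogeny of odd degree $M$ and the Frobenius map of degree $2^a$. By Igusa's theorem, the curve $W_J$ has degree at least $2^aM$ over the $s_{i'}$-line. Hence $2^aM\le\Delta$. Specializing the isogeny at a point of $\Sigma\cap W$ contradicts (\ref{far}).

\smallskip
\noindent\emph{Step 2. For all but $O(n)$ primes $\ell>\max(\Delta,3)$, the absolute Galois group of $K$ maps onto $\prod_{i\in I}\PSL(E_i[\ell])$.}

The factors are simple and nonabelian, so it is enough to treat single factors and pairs \cite{ribet}. The geometric generic fibre of $W\to W_J$ has at most $\Delta$ components. So the image of the Galois group of $K$ in that of $\Omega(W_J)$ has index at most $\Delta$. Neither $\PSL_2(\F_\ell)$ nor its square has a proper subgroup of index less than $\ell$. Hence it suffices to prove surjectivity over $\Omega(W_J)$ for $|J|\le2$. This follows from Igusa's theorem, unless $J=\{i,i'\}$ and $W_J$ is a curve.

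In that case let $U$ be the smooth locus of $W_J$. Let $\mathcal A_i$ be the sheaf of trace zero endomorphisms of $V_3E_i$ on $U$. It is pure of weight $0$. Its trace at $P\in U(k)$ is $b_i(P)=a_i(P)^2/q-1$, where $a_i(P)$ is the trace of the fibre of $E_i$. By Step 1 and Lemma \ref{open}, the sheaves $\mathcal A_i$ and $\mathcal A_{i'}$ are geometrically irreducible and not geometrically isomorphic.

The plane curve $U$ has Euler characteristic $O(\Delta^2)$. Each sheaf is the pull-back of a fixed sheaf on $\Gm$ by a map of degree at most $\Delta$. So the Swan conductors of $\mathcal A_i\otimes\mathcal A_i$ and $\mathcal A_i\otimes\mathcal A_{i'}$ add up to $O(\Delta)$. The Grothendieck--Ogg--Shafarevich formula and Deligne's theorem \cite{deligne} give
$$\sum_{P\in U(k)}b_i(P)^2=q+O(\Delta^2\sqrt q),\qquad \sum_{P\in U(k)}b_i(P)b_{i'}(P)=O(\Delta^2\sqrt q).$$
Therefore $a_i(P)^2-a_{i'}(P)^2\ne0$ for some $P$. This integer has absolute value at most $4q$, so it has at most $n+2$ prime factors.

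Suppose that surjectivity fails for $\ell$. By Goursat's lemma the image is the graph of an isomorphism. In suitable bases it is the diagonal, because the automorphism group of $\PSL_2(\F_\ell)$ is $\PGL_2(\F_\ell)$. The image of the fundamental group of $U/k$ in $\PGL_2(\F_\ell)^2$ normalizes this subgroup, so it is diagonal too. Comparing $(\mathrm{trace})^2/\det$ at $P$, we see that $\ell$ divides $a_i(P)^2-a_{i'}(P)^2$. This completes Step 2.

\smallskip
\noindent\emph{Step 3. Cutting $W$.}

By hypothesis we can choose a prime $\ell=q^{o(1)}$ that splits for $t$ and satisfies the conclusion of Step 2. Consider
$$H(s_0,\dots,s_{d-1};T)=\prod_{(C_i)}\Bigl(T-\sum_{i=0}^{d-1}\omega^i\,g\bigl(s(E_i/C_i)\bigr)\Bigr),$$
where each $C_i$ runs over the subgroups of order $\ell$ of $E_i$. The modular polynomial $\Phi_\ell(X,Y)$ is monic of degree $\ell+1$ in each variable, and $\Phi_\ell(X,0)=X^{\ell+1}$ in characteristic $2$. Hence $s(E_i/C_i)$ and its inverse satisfy monic equations whose coefficients are Laurent polynomials in $s_i$ of degree at most $\ell+1$. It follows that $H$ is a Laurent polynomial of degree $O(\ell^{d+1})$ in the $s_i$.

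For $c\in\Omega$, the function $H(\,\cdot\,;c)$ does not vanish identically on $W$. If it did, we would have $\sum\omega^ig(s(E_i/C_i))=c$ in $\overline K$ for some choice of the $C_i$. Fix $i\in I$. By Step 2, the Galois group moves $C_i$ through all $\ell+1$ subgroups while fixing the other $C_{i'}$. Then $g$ would take the same value at $\ell+1$ distinct points, which is impossible.

On the other hand, every curve with invariant in $S_t$ is $\ell$-isogenous to a curve with invariant in $S_t$. So each point of $\Sigma$ is a zero of $H(\,\cdot\,;c)$ for some $c\in\Lambda(S_t)$. By B\'ezout's inequality, $\Sigma\cap W$ lies in a proper closed subset of $W$ of degree $O(\Delta\,\ell^{d+1}|\Lambda(S_t)|)=q^{o(1)}$.
\end{proof}

\begin{lemma}\label{sieve}
The number of $\nu$-exceptional traces is bounded in terms of $\nu$ only. Under GRH for Dirichlet $L$-functions, there are none when $n$ is large with respect to $\nu$.
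\end{lemma}

\begin{proof}
The second assertion follows from the prime number theorem under GRH, since $|D_t|\le4q$. For the first one we may assume $n$ large. Implied constants may depend on $\nu$.

A root of $X^2-tX+q$ generates the $n$-th power of one of the two primes above $2$ in $\Q(\sqrt{D_t})$, and the units of this field are $\pm1$. So the field determines $t$ up to sign. Let $\chi_1,\dots,\chi_b$, with $b\le n$, be the quadratic characters of distinct fields coming from $\nu$-exceptional traces. It suffices to prove $b=O(1)$.

Put $y=q^{1/\nu}$, $z=\sqrt y$, $u=4\nu$ and $M=y^{u+3/4}\ge q^4$. Let $\mathcal P$ be the set of primes in $(z,y]$ at which all the $\chi_i$ equal $-1$. It omits only $O(nz)$ of the primes up to $y$. Let $\mathcal M$ be the set of integers up to $M$ that are products of $u+1$ primes of $\mathcal P$. To count them, choose first $\ell_1,\dots,\ell_u\in\mathcal P\cap[y^{1-1/(4u)},y]$. Then $M/(\ell_1\cdots\ell_u)$ lies in $[y^{3/4},y]$, so there are $\gg M/(\ell_1\cdots\ell_u\log y)$ choices for the last prime. By Mertens' theorem, $|\mathcal M|\gg M/\log y$.

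Take Selberg's weights $w(h)=(\sum_{e\mid h}\xi_e)^2$, with $\xi_1=1$, $|\xi_e|\le1$ and $\xi_e=0$ for $e>z$. They satisfy $\sum_{h\le M}w(h)\le M/\log z+z^2$ \cite[Ch.6]{ik}. On $\mathcal M$ we have $w=1$, and all the $\chi_i$ agree. For $i\ne i'$, the partial sums of the nonprincipal character $\chi_i\chi_{i'}$ are at most $16q^2$ in absolute value. Expanding the square, we obtain
$$b^2|\mathcal M|\le\sum_{h\le M}w(h)\Bigl(\sum_i\chi_i(h)\Bigr)^2\le b\Bigl(\frac M{\log z}+z^2\Bigr)+16\,b^2z^2q^2.$$
As $z^2q^2\le q^3=o(M/\log y)$, this gives $b=O(1)$.
\end{proof}

\subsection{Traces with a fixed split prime}

\begin{proposition}\label{one}
Suppose that a fixed odd prime $\ell$ splits for $t$ for all $n$ in the sequence. Then $|\Lambda(S_t)|=q^{o(1)}$ is impossible.
\end{proposition}

\begin{proof}
Let $X_N$ be the $d$-th power of the ordinary locus of the modular curve $Y_0(\ell^N)$ over $\Omega$. Its points are tuples $(E_i,C_i)$, with $C_i$ cyclic of order $\ell^N$. We have $X_0=\Gm^d$, and the forgetful maps $X_{N+1}\to X_N$ and $p_N\colon X_N\to X_0$ are finite. Define
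$$\Psi_N\colon X_N\longrightarrow\A^{N+1},\qquad (E_i,C_i)_i\longmapsto\Bigl(\sum_i\omega^i\,g\bigl(s(E_i/C_i[\ell^h])\bigr)\Bigr)_{0\le h\le N}.$$
Let $B_N\subset X_N$ be the closed set where $\Psi_N$ is not quasi-finite. Fibres of $\Psi_{N+1}$ map finitely into fibres of $\Psi_N$, so $B_{N+1}$ maps into $B_N$. The closed sets $p_N(B_N)$ therefore decrease, and they are equal to some $B$ for all $N\ge N_0$.

We claim that two of the $E_i$ are isogenous at every point $P_0\in B(L)$, where $L\supset\Omega$ is algebraically closed. An inverse limit of nonempty finite sets is nonempty, so $P_0$ lifts to a compatible sequence of points $P_N\in B_N(L)$. The dimension at $P_N$ of the fibre of $\Psi_N$ is positive and nonincreasing. Hence it is eventually equal to some $e\ge1$. From then on, each $e$-dimensional component of the fibre through $P_{N+1}$ maps onto such a component through $P_N$. Choose a compatible sequence of these components. Let $W\ni P_0$ be their common image in $X_0$, and put $K=L(W)$.

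By construction, for each large $N$ there are cyclic subgroups $C_i\subset E_i(\overline K)$ of order $\ell^N$ with
$$\sum_i\omega^i\,g\bigl(s(E_i/C_i)\bigr)\in L.$$
Suppose that the nonconstant $E_i$ are pairwise nonisogenous over $\overline K$, and choose one of them, $E_i$. By Lemma \ref{open}, the Galois elements acting trivially on all the other Tate modules induce an open subgroup of $\SL(T_\ell E_i)$. For $N$ large, the orbit of $C_i$ under this subgroup has more than two elements. But $g(s(E_i/C_i))$ is constant on the orbit, which is impossible. So two of the curves are isogenous over $\overline K$, and hence at $P_0$. This proves the claim.

Apply the claim to the generic points of $B$ and specialize. At every point of $B$, two of the $E_i$ are then related by an isogeny of bounded degree. By (\ref{far}), $\Sigma\cap B=\emptyset$ for $n$ large.

Lift each point of $\Sigma$ to $X_{N_0}$ by means of the subgroup $E[\mathfrak l^{N_0}]$ and its conjugates. The lifts lie outside $B_{N_0}$, and $\Psi_{N_0}$ maps them into $\Lambda(S_t)^{N_0+1}$. The fibres of a quasi-finite morphism of varieties have bounded cardinality. Hence $|S_t|=O(|\Lambda(S_t)|^{N_0+1})$, and Lemma \ref{size} concludes the proof.
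\end{proof}

\section{Application to curves with prescribed defect}

\subsection{Products isogenous to a Jacobian}

\begin{theorem}\label{main}
There is an absolute constant $n_0$ such that the following holds for every odd $n\ge3$. A product of three ordinary elliptic curves over $\F_{2^n}$ is isogenous to the Jacobian of a smooth plane quartic, unless all three traces belong to $\T_n$. Moreover:
\begin{enumerate}
\item[(a)] $\T_n$ has at most $n_0$ elements.
\item[(b)] If $n$ has no prime factor less than $n_0$, then $\T_n$ is empty.
\item[(c)] If $n\ge n_0$, then $\T_n$ contains no multiple of $3$.
\item[(d)] Under GRH, $\T_n$ is empty for all large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Corollary \ref{reduction}. Suppose now that we are given $t\in\T_n$ for infinitely many $n$. Since $F$ is symmetric, Proposition \ref{structure} provides a subsequence and fixed $d,\omega,\lambda$ with
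\begin{equation}\label{few}
d\mid n,\qquad |\Lambda(S_t)|=q^{o(1)}.
\end{equation}
We show that the failure of any of the four assertions yields a sequence of traces that has no such subsequence.

If (a) fails for every $n_0$, then $|\T_n|$ is unbounded. By Lemma \ref{sieve}, for each $h$ we can then find $n\ge h$ and $t\in\T_n$ that is not $\nu$-exceptional for any $\nu\le h$. For this sequence, (\ref{few}) contradicts Proposition \ref{many}.

If (b) fails for every $n_0$, we get a sequence along which the least prime factor of $n$ tends to infinity. In (\ref{few}) we must have $d=1$, so $\Lambda=g$. But $|g(S_t)|\ge q^{1/6}/2$ by Lemma \ref{size}.

If (c) fails for every $n_0$, we get a sequence with $3\mid t$. Then $D_t\equiv-q\equiv1\pmod 3$, so that $3$ splits for $t$, and (\ref{few}) contradicts Proposition \ref{one}.

Finally, under GRH every sequence of traces satisfies the hypothesis of Proposition \ref{many}, by Lemma \ref{sieve}. This proves (d).
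\end{proof}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The proof of (c) works for any odd prime $\ell$. If $n$ is large with respect to $\ell$, then $\ell$ splits for no element of $\T_n$.
\item Some exceptions are necessary. For $q=32$ we have $m=11$ and $N_{32}(3)=64$ \cite{top}. So the cube of the elliptic curve of trace $-11$ is not isogenous to a Jacobian, and $\pm11\in\T_5$.
\end{enumerate}

\subsection{The even values of $\#C(k)$}

\begin{corollary}\label{spectrum}
Let $q=2^n$ with $n\ge n_0$ odd.
\begin{enumerate}
\item[(a)] Every even integer $N$ with $|N-q-1|\le3m'-4$ is the number of rational points of a smooth plane quartic over $\F_q$.
\item[(b)] Suppose that $m'\notin\T_n$. Then an even integer $N$ is the number of rational points of a genus $3$ curve over $\F_q$ if and only if $|N-q-1|\le3m'$. In particular, there is a curve of defect $0$ if $m$ is odd, and one of defect $3$ if $m$ is even.
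\end{enumerate}
The hypothesis in (b) holds if $n$ has no prime factor less than $n_0$, or if $3\mid m'$. Under GRH it holds for all large odd $n$.
\end{corollary}

\begin{proof}
Let $t\notin\T_n$ be a positive ordinary trace, and let $a$ be odd with $0<a\le t+2m'$. Then $a-t$ is even and $|a-t|\le2m'$, so $a-t=t_2+t_3$ for two ordinary traces $t_2,t_3$. Theorem \ref{main}, applied to the triples $\pm(t,t_2,t_3)$, gives plane quartics with $q+1\mp a$ points.

For (a), take for $t$ the multiple of $3$ among $m'$, $m'-2$, $m'-4$. For the existence in (b), take $t=m'$.

Conversely, the Serre--Weil bound gives $|N-q-1|\le3m$. If $N$ is even and $|N-q-1|>3m'$, then $m$ is even and $|N-q-1|=3m-1$. This is excluded by Serre's theorem that defect $1$ does not occur in genus $3$ \cite[Prop.2]{lauter}. Its proof uses only the indecomposability of the polarization, so it applies to both signs.
\end{proof}

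\noindent{\bf Remark.} Jacobians isogenous to a product of three ordinary elliptic curves have odd trace, so the method says nothing about odd values of $\#C(k)$. In particular, it does not decide whether defect $2$ occurs when $m$ is even and the fractional part of $2\sqrt q$ exceeds $1-4\cos^2(3\pi/7)$. That question, raised in \cite[Sec.4.1]{nr}, concerns a simple isogeny class.

\end{document}
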